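\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hs}{{\mathcal H}}
\newcommand{\ks}{{\mathcal K}}
\newcommand{\fs}{{\mathcal F}}
\newcommand{\ps}{{\mathcal P}}
\newcommand{\leb}{{\mathcal L}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hphi}{\widehat\varphi}
\newcommand{\Bb}{\overline B}
\newcommand{\id}{{\rm id}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\Golab}{Go\l\k{a}b}
\DeclareMathOperator{\diam}{diam}

\title[THE ANISOTROPIC GO\L\k{A}B THEOREM]
{THE ANISOTROPIC GO\L\k{A}B THEOREM\\ IN ARBITRARY DIMENSION AND CODIMENSION}
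\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the lower semicontinuity of $K\mapsto\int_K\varphi(x,T_xK)\,d\hs^d$ under Hausdorff convergence in $\R^n$. If \Golab's inequality holds up to a constant for all small perturbations of a sequence, then the limit is rectifiable and the sharp inequality holds for every elliptic integrand. This applies to sets whose coordinate sections have bounded Betti numbers. Ellipticity is also necessary. It reduces to convexity when $d=1$ or $d=n-1$, while in all other cases convexity is neither sufficient nor necessary.
\end{abstract}
\maketitle

\section{Introduction}

In the theory of brittle fracture of Francfort and Marigo \cite{FM} the crack is an unknown of a minimum problem, so its energy has to be lower semicontinuous. For the planar cracks with at most $m$ connected components used by Dal Maso and Toader \cite{DMT}, this is \Golab's theorem \cite{Go}. Giacomini \cite[Theorem 3.1]{Gi} proved that on the same class the anisotropic energy
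$$
K\mapsto\int_K\varphi(x,\nu)\,d\hs^1
$$
is lower semicontinuous for the Hausdorff metric, provided $\varphi$ is continuous and is a norm in the second variable.

For one-dimensional sets, \Golab's theorem holds in every metric space (see \cite{AO}), and Giacomini's result can be deduced from this, as observed in \cite{Sw}. For $d\ge2$ connectedness is not enough, since a square is a Hausdorff limit of trees. Semicontinuity of the {\it isotropic} measure $\hs^d$ is known under bounds on Vitushkin's variations \cite{Vi} and under uniform concentration \cite{DMS,MS}. For {\it anisotropic} energies the results we know concern minimizing or quasiminimizing sequences and integrands which are elliptic in the sense of Almgren \cite{Al,HP,DDG,FK,La}.

Our purpose is to extend Giacomini's theorem to $d$-dimensional sets in $\R^n$, for all $1\le d\le n-1$ and with no minimality assumption, and to find the exact conditions on the sets and on the integrand.

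Concerning the {\it sets}, a bound on the number of components survives when the sets are moved by continuous maps. Any hypothesis with this feature which implies \Golab's inequality must imply it for all small perturbations of the sequence. We show that this necessary condition, even with an arbitrary constant in the inequality, is already sufficient. It yields the rectifiability of the limit and the sharp inequality for every elliptic integrand (Theorem \ref{main}).

We verify the condition on explicit closed classes, defined through the Alexandrov width (Theorem \ref{classes}). They contain the sets for which finitely many Betti numbers are bounded. For $d=1$ the only one needed is the number of components. For cracks in $\R^3$ one bounds the number of components, the first Betti number, and the mean number of components of the sections parallel to the three coordinate planes. Vitushkin's hypothesis, which counts only components but in all directions, is of a different nature, and we do not claim to recover his theorem.

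Concerning the {\it integrand}, semicontinuity on these classes is equivalent to ellipticity, and for a general integrand we find the best density in the lower bound (Theorem \ref{nec}). The literal extension of \cite{Gi}, with $\varphi$ a norm on $d$-vectors, is true for $d=1$ and $d=n-1$ and false in every other case. In those other cases there are also semicontinuous energies which are not convex (Theorem \ref{conv}).

Several tools are borrowed. The alternative between a competitor and a retraction is Almgren's way of using ellipticity \cite{Al}. Our approximation lemmas are variants of the Federer--Fleming deformation; compare \cite{FK,DK}. Tilings by copies of a competitor are used in \cite{DK}. Links between topological non-degeneracy, perturbations and rectifiability appear in \cite{Da,DL,Pu}. The failure of convex integrands rests on non-orientable Lagrangian fillings, an idea found in \cite{Qiu}. Our non-convex example is modelled on the one given by Burago and Ivanov \cite{BI} for oriented surfaces (see also \cite{DLY}). Their result is not enough here, because our competitors need not be orientable and their multiplicity is not charged.

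Section \ref{prel} collects the preliminaries and Section \ref{results} the statements. Section \ref{sem} proves the semicontinuity theorem, Section \ref{cl} treats the classes of sets, and Section \ref{cv} compares convexity with ellipticity. An application to fracture closes the paper.

\section{NOTATIONS AND PRELIMINARIES}
\label{prel}

We fix $1\le d\le n-1$. We write $\ks$ for the non-empty compact subsets of $\R^n$ with the Hausdorff metric, and $G(n,d)$ for the Grassmannian. A {\it polyhedron} is a finite union of simplices. The letter $c$ denotes positive constants which may change from line to line.

\medskip\noindent
{\it Rectifiable sets.}
A Borel set $E$ with $\hs^d(E)<\infty$ splits into a rectifiable part $E^r$, with approximate tangent planes $T_xE$, and a purely unrectifiable part $E^u$. We use the following facts (see \cite{AFP,Ma,Mo}).

Almost every orthogonal projection of $E^u$ on a $d$-plane is negligible (Besicovitch--Federer). If $\mu$ is a Radon measure and $\theta$ is its derivative with respect to $\hs^d\res E^r$, then for $\hs^d$-a.e.\ $x\in E^r$
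\begin{equation}\label{blow}
r^{-d}\mu(x+r\,\cdot)\to\theta(x)\,\hs^d\res T_xE\qquad\text{as }r\to0,
\end{equation}
locally weakly star. Finally, suppose that every point of a Borel set $F$ is the centre of arbitrarily small cubes of a given family of closed cubes, with any orientations. Then a disjoint subfamily covers $\mu$-almost all of $F$ (Morse).

\medskip\noindent
{\it Integrands and ellipticity.}
An {\it integrand} is a continuous function $\varphi:\R^n\times G(n,d)\to[c_1,c_2]$ with $0<c_1\le c_2<\infty$. We set
$$
\fs_\varphi(E):=\int_{E^r}\varphi(x,T_xE)\,d\hs^d\quad\text{if }\hs^d(E)<\infty,
$$
and $\fs_\varphi(E):=+\infty$ otherwise. We also regard $\varphi(x,\cdot)$ as an even, positively $1$-homogeneous function of simple $d$-vectors. It is {\it convex} if it is the restriction of a seminorm on $\Lambda_d\R^n$. For $d=n-1$ this is convexity with respect to the normal.

Let $\T:=\R/\Z$. A {\it filling} of a $d$-cube $Q$ is the support $S$ of a polyhedral $d$-chain $T$ with coefficients in $\T$ such that $\partial T=g\,\partial Q$ for some $g\ne0$. Chains modulo $2$ are a particular case. We define
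$$
\hphi(x,P):=\inf\left\{\frac{\fs_{\varphi(x,\cdot)}(S)}{\hs^d(Q)}\,:\,Q\text{ a cube parallel to }P,\ S\text{ a filling of }Q\right\},
$$
and we call $\varphi$ {\it elliptic} if $\hphi=\varphi$. This is Almgren's condition \cite{Al}, in non-strict form and with polyhedral test sets. Indeed, by Theorem \ref{hopf} below, a $d$-dimensional polyhedron containing $\partial Q$ fails to retract onto $\partial Q$ exactly when it contains a filling.

If $L:\R^n\to\R^d$ is linear, then $L_\#T-gL_\#Q$ is a $d$-cycle in $\R^d$, so it vanishes. Thus
\begin{equation}\label{proj}
\hs^d(L(S))\ge\hs^d(L(Q)).
\end{equation}
Hence constants are elliptic and $c_1\le\hphi\le\varphi$. Rotating the fillings shows that $\hphi$ is continuous.

\medskip\noindent
{\it Hopf's extension theorem.} We need it in the following form.

\begin{theorem}\label{hopf}
Let $X$ be a finite simplicial complex of dimension at most $d$, $A$ a subcomplex, $D$ a triangulated $d$-cube and $\pi:X\to D$ a simplicial map. Let $\sigma$ be a $d$-simplex of $D$ whose interior $\sigma^\circ$ does not meet $\pi(A)$. Then one of the following holds:
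\begin{itemize}
\item[(i)] there is a $d$-chain $Z$ in $X$, with coefficients in $\T$ and boundary in $A$, such that $\sigma$ has a non-zero coefficient in $\pi_\#Z$;
\item[(ii)] $\pi|_A$ has a continuous extension $X\to D\setminus\sigma^\circ$.
\end{itemize}
\end{theorem}

Indeed $D\setminus\sigma^\circ$ is homotopy equivalent to $S^{d-1}$, and the only obstruction to (ii) is the class in $H^d(X,A;\Z)$ of the pull-back of the cochain dual to $\sigma$ \cite[Chapter 8]{Sp}; the case $d=1$ is elementary. A non-zero class is detected by a homomorphism $H^d(X,A;\Z)\to\T$. Since $\dim X\le d$, these homomorphisms are the relative $d$-cycles with coefficients in $\T$.

\medskip\noindent
{\it Alexandrov width.}
For $E$ compact, $w(E)$ is the infimum of $\sup_E|f-\id|$ over the continuous maps $f$ from $E$ into a polyhedron of $\R^n$ of dimension at most $d-1$. It is monotone in $E$, and for every continuous $f$
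\begin{equation}\label{wpert}
w(E)\le w(f(E))+\sup_E|f-\id|.
\end{equation}
Polyhedra are neighbourhood retracts. Hence, given $\eps>0$, every compact set $E'$ in a small enough neighbourhood of $E$ satisfies $w(E')\le w(E)+\eps$.

\medskip\noindent
{\it Betti numbers.}
We use Alexander--Spanier cohomology over a fixed field, and $H^i_c$ denotes cohomology with compact supports \cite[Chapter 6]{Sp}. For $E$ compact let $b_i(E):=\dim H^i(E)$. We set
$$
\beta(K):=\sum_{\substack{I\subseteq\{1,\dots,n\}\\ |I|\le d-1}}\ \int^*_{\R^I}\ \sum_{i=0}^{d-1-|I|}b_i\big(K\cap\{z:z_j=a_j\text{ for }j\in I\}\big)\,da .
$$
The integrals are upper integrals, and the term $I=\emptyset$ is $b_0(K)+\dots+b_{d-1}(K)$. For $d=1$, $\beta(K)$ is the number of connected components of $K$.

\section{THE MAIN RESULTS}
\label{results}

A {\it perturbation} is a sequence of continuous maps $f_h:\R^n\to\R^n$ with $\sup|f_h-\id|\to0$. A sequence $K_h\to K$ in $\ks$ is {\it non-collapsing} if there is $M<\infty$ such that
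\begin{equation}\label{NC}
\hs^d(K\cap U)\le M\liminf_h\hs^d(f_h(K_h)\cap U)
\end{equation}
for every perturbation $(f_h)$ and every open set $U$. The property passes to subsequences and to the perturbed sequences $(f_h(K_h))$.

\begin{theorem}\label{main}
Let $K_h\to K$ be non-collapsing, let $\varphi$ be an integrand, and let $U$ be an open set with $\liminf_h\fs_\varphi(K_h\cap U)<\infty$. Then $K\cap U$ is rectifiable, it has finite $\hs^d$ measure, and
\begin{equation}\label{lsc}
\int_{K\cap U}\hphi(x,T_xK)\,d\hs^d\le\liminf_h\fs_\varphi(K_h\cap U).
\end{equation}
\end{theorem}

Taking $\varphi\equiv1$, we see that \eqref{NC} improves itself to $M=1$. Thus a sequence is non-collapsing {\it if and only if} all its perturbations satisfy \Golab's inequality on open sets. In that case they satisfy it for every elliptic integrand.

We now give concrete classes. Let $m\ge1$ and $\lambda>0$. A point $x\in K$ is {\it thin at scale $r$} if $w(K\cap\Bb(x,r))<\lambda r$. We denote by $\ks_{m,\lambda}$ the family of those $K\in\ks$ such that, for every $r\in\,]0,1]$, the points thin at scale $r$ can be covered by at most $mr^{1-d}$ closed balls of radius $r$.

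\begin{theorem}\label{classes}
The family $\ks_{m,\lambda}$ is closed in $\ks$, and every convergent sequence in it is non-collapsing. Moreover there are $c,\lambda>0$, depending only on $n$, such that $\beta(K)\le m$ implies $K\in\ks_{cm,\lambda}$.
\end{theorem}

\begin{theorem}\label{nec}
For an integrand $\varphi$ the following are equivalent:
\begin{itemize}
\item[(a)] $\varphi$ is elliptic;
\item[(b)] $\fs_\varphi$ is lower semicontinuous along every non-collapsing sequence;
\item[(c)] $\fs_\varphi$ is lower semicontinuous on $\ks_{m,\lambda}$ for all $m$ and $\lambda$.
\end{itemize}
More generally, if $\psi$ is an integrand and $\fs_\psi(K)\le\liminf_h\fs_\varphi(K_h)$ whenever $K_h\to K$ in one of the classes $\ks_{m,\lambda}$, then $\psi\le\hphi$.
\end{theorem}

\begin{theorem}\label{conv}
{\rm(a)} Let $d=1$ or $d=n-1$. Then $\hphi(x,\cdot)$ is the convex envelope of $\varphi(x,\cdot)$. Moreover $\fs_\varphi$ is lower semicontinuous on $\{K:\beta(K)\le m\}$ for all $m$ if and only if $\varphi(x,\cdot)$ is convex for all $x$.

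{\rm(b)} Let $2\le d\le n-2$. There is a Hilbert norm on $\Lambda_d\R^n$ which is not elliptic, and there is an elliptic integrand which is not convex.
\end{theorem}

\begin{remark}
For $n=2$ and $d=1$ these statements contain \cite[Theorems 3.1 and 4.2]{Gi}. An integrand given only for $x$ in a compact set $\overline\Omega$ can be extended continuously, and \eqref{lsc} involves $\hphi$ only at points of $K$. We also note two limits of our results. Theorem \ref{nec} shows that $\hphi$ is the best possible density, but we do not claim that \eqref{lsc} is attained for every $K$. The quasi-static evolutions of \cite{Gi} are not extended here.
\end{remark}

\section{THE LOWER SEMICONTINUITY THEOREM}
\label{sem}

We first approximate compact sets by polyhedra. Then we show that a polyhedron with too little energy near a plane can be collapsed.

\begin{lemma}\label{grid}
Let $E$ be compact with $\hs^d(E)<\infty$, let $R\subseteq E$ be Borel and let $\delta>0$. There are a finite union $X$ of faces of dimension at most $d$ of a cubical grid of side $\delta$, and a continuous map $p:\R^n\to\R^n$ with $|p-\id|\le\sqrt n\,\delta$, which sends a neighbourhood of $E$ into $X$. With at most $\binom nd\delta^{-d}\hs^d(R\cap E^r)$ exceptions, each $d$-face of $X$ lies in a ball $\Bb(x,\sqrt n\,\delta)$ with $x\in E\setminus R$.
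\end{lemma}

\begin{proof}
Assume $\delta=1$. Choose orthonormal coordinates in which $E^u$ has negligible projections on all coordinate $d$-planes. For almost every translation of the origin, no point of $E$ has $d+1$ coordinates in $\frac12+\Z$. By the area formula, the mean over translations of the number of points of $R$ with $d$ coordinates in $\frac12+\Z$ is at most $\binom nd\hs^d(R\cap E^r)$. Fix a translation with the first property for which this number obeys the same bound.

For a $d$-face $\sigma$ of the integer grid, let $\sigma'$ be the closed unit $(n-d)$-cube orthogonal to $\sigma$ with the same centre. Each point of $E$ lies in at most one $\sigma'$. Let $X$ consist of the faces $\sigma$ with $\sigma'\cap E\ne\emptyset$, and of all faces of lower dimension in a large ball. The exceptional faces are those with $\sigma'\cap R\neq\emptyset$.

Let $\kappa:\R\to\R$ be continuous, equal to the nearest integer at distance at least $\eta$ from $\frac12+\Z$, and affine on the remaining intervals. Put $p(z):=(\kappa(z_1),\dots,\kappa(z_n))$. If $p(z)$ is interior to a face of dimension greater than $d$, then $z$ is within $\sqrt n\,\eta$ of a point with $d+1$ coordinates in $\frac12+\Z$. If $p(z)$ is interior to a $d$-face $\sigma$, then $z$ is within $\sqrt n\,\eta$ of $\sigma'$. By compactness, for $\eta$ small $p$ sends a neighbourhood of $E$ into $X$.
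\end{proof}

Taking $R=E$ and $\delta^d>\binom nd\hs^d(E)$, we obtain for every compact set
\begin{equation}\label{wvol}
w(E)^d\le c(n)\,\hs^d(E).
\end{equation}

Write $z=(z',z'')\in\R^d\times\R^{n-d}$ and $\pi(z):=(z',0)$, and set
$$
C:=[-1,1]^n,\qquad D:=\pi(C),\qquad \Lambda:=\{z:|z''|_\infty<1-|z|_\infty\}.
$$
The open set $\Lambda$ contains the relative interior of $D$. Let $q$ be the map which leaves $z'$ fixed and moves each coordinate $z''_j$ towards $0$ by the amount $\min\{|z''_j|,(1-|z|_\infty)^+\}$. It is piecewise affine and Lipschitz, and it maps $C$ into $C$. It is the identity outside the interior of $C$, and it equals $\pi$ on $\Lambda$.

Given a point $x$ with a tangent plane, we fix a rotation taking $\R^d\times\{0\}$ to that plane. We denote by $C(x,r)$, $D(x,r)$, $\Lambda(x,r)$ the rotated copies of $rC$, $rD$, $r\Lambda$ centred at $x$.

\begin{lemma}\label{poly}
Let $E$ be compact with $\hs^d(E)<\infty$ and let $\eps>0$. There are a polyhedron $Y$ of dimension at most $d$ and a continuous map $g:\R^n\to\R^n$ such that $|g-\id|\le\eps$, $g$ sends a neighbourhood of $E$ into $Y$, and $\fs_\varphi(Y)\le\fs_\varphi(E)+\eps$.
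\end{lemma}

\begin{proof}
Let $\eta>0$. By \eqref{blow} and Morse's theorem there are finitely many disjoint cubes $C_i=C(x_i,r_i)$ of diameter less than $\eps/2$, covering $E^r$ up to measure $\eta$, such that
$$
\hs^d(E^r\cap C_i\setminus\Lambda_i)\le\eta\,\hs^d(E^r\cap C_i),\qquad
\fs_\varphi(D_i)\le(1+\eta)\fs_\varphi(E\cap C_i).
$$
Let $O:=\bigcup_i\Lambda_i$ and $R:=\{x\in E:\Bb(x,\sqrt n\,\delta)\not\subseteq O\}$. As $\delta\to0$ the set $R$ decreases to $E\setminus O$. So we can fix $\delta<\eps/(2\sqrt n)$ with $\hs^d(R\cap E^r)\le\eta(2+\hs^d(E))$.

Take $X$ and $p$ from Lemma \ref{grid}. Let $\tilde q$ be the rescaled copy of $q$ in each $C_i$, and the identity elsewhere. Put $g:=\tilde q\circ p$ and $Y:=\tilde q(X)$. The non-exceptional $d$-faces lie in $O$, so they are mapped into $\bigcup_iD_i$. Hence
$$
\fs_\varphi(Y)\le(1+\eta)\fs_\varphi(E)+c\,\eta\,(2+\hs^d(E)),
$$
with $c$ depending only on $n$ and $c_2$. It suffices to take $\eta$ small.
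\end{proof}

For a closed $n$-cube $C'$, let $\gamma(E,C')$ be the infimum of $\hs^d(f(E\cap C'))$ over the continuous maps $f:C'\to C'$ which are the identity on $\partial C'$.

\begin{lemma}\label{collapse}
Let $\varphi$ be independent of $x$ and let $P:=\R^d\times\{0\}$. Let $E_k$ be polyhedra of dimension at most $d$ such that $\varphi(T_zE_k)\hs^d\res E_k\to\theta\,\hs^d\res P$ locally weakly star, with $\theta<\hphi(P)$. Then $\gamma(E_k,C)\to0$.
\end{lemma}

\begin{proof}
Fix $t\in\,]0,1/4[$; the constants $c$ will not depend on $t$ or $k$. By the convergence of the measures, $\fs_\varphi(E_k\cap C)\to2^d\theta$ and
\begin{equation}\label{small}
\begin{gathered}
\limsup_k\hs^d(E_k\cap C\cap\{|z'|_\infty\ge1-3t\})\le ct,\\
\lim_k\hs^d(E_k\cap C\cap\{|z''|_\infty\ge t\})=0.
\end{gathered}
\end{equation}
For $a_k\in\,]1-3t,1-2t[$ and $b_k\in\,]t,2t[$ set
$$
\Pi_k:=\{|z'|_\infty\le a_k,\ |z''|_\infty\le b_k\}\subseteq\Lambda,\qquad D_k:=\pi(\Pi_k),
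$$
$$
A_k:=E_k\cap\partial\Pi_k,\qquad A_k':=A_k\cap\{|z''|_\infty=b_k\}.
$$
By the coarea formula we can choose $a_k,b_k$ so that $\limsup_k\hs^{d-1}(A_k)\le c$ and $\hs^{d-1}(A_k')\to0$.

Let $O_k$ be a component of largest measure of $D_k\setminus(\partial D_k\cup\pi(A'_k))$. The perimeters of all the components, relative to the interior of $D_k$, add up to at most $2\hs^{d-1}(A_k')$. Every component other than $O_k$ has at most half the measure of $D_k$. Thus the relative isoperimetric inequality gives
\begin{equation}\label{Ok}
\hs^d(D_k\setminus O_k)\le c\,\hs^{d-1}(A'_k)\to0 .
\end{equation}
Note that $\pi(A_k)$ does not meet $O_k$. Triangulate $X_k:=E_k\cap\Pi_k$ and $D_k$ so that $\pi$ is simplicial and $A_k$, $A'_k$ are subcomplexes. Apply Theorem \ref{hopf} with a simplex $\sigma$ whose interior lies in $O_k$.

Suppose that alternative (i) holds. The boundary of $\pi_\#Z$ avoids the connected set $O_k$, so $\pi_\#Z$ has a constant coefficient $g\ne0$ on $O_k$. Move the coordinates of $z''$ to zero one after the other. The cycle $\partial Z$ then sweeps out a polyhedral chain $H$ with $\partial H=\pi_\#\partial Z-\partial Z$, whose support has measure at most $2t(n-d)\hs^{d-1}(A_k)$. The chain
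$$
T:=Z+H+(gD_k-\pi_\#Z)
$$
has boundary $g\,\partial D_k$, and the term in parentheses vanishes on $O_k$. Therefore
$$
2^d(1-3t)^d\,\hphi(P)\le\fs_\varphi(E_k\cap C)+2c_2t(n-d)\hs^{d-1}(A_k)+c_2\hs^d(D_k\setminus O_k).
$$
The upper limit of the right-hand side is at most $2^d\theta+ct$. So this is impossible for $t$ small and $k$ large.

Hence (ii) holds, and $\pi|_{A_k}$ extends to a map $X_k\to D_k\setminus\sigma^\circ$. Since $O_k$ is connected, its other $d$-simplices can be removed one at a time by elementary collapses. Each is collapsed from a facet which it shares with a simplex already removed, and whose interior lies in $O_k$. These retractions fix $D_k\setminus O_k$. We obtain an extension $f:X_k\to D_k$ of $\pi|_{A_k}$ with $\hs^d(f(X_k))\le\hs^d(D_k\setminus O_k)$.

Put $f:=q$ on $(E_k\cap C\setminus\Pi_k)\cup\partial C$. The resulting map is continuous, because $q=\pi$ on $A_k$. It extends to a map $C\to C$ by Tietze's theorem. Thus
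$$
\gamma(E_k,C)\le\hs^d(D_k\setminus O_k)+c\,\hs^d(E_k\cap C\setminus\Pi_k).
$$
By \eqref{small} and \eqref{Ok}, $\limsup_k\gamma(E_k,C)\le ct$. We conclude by letting $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Passing to a subsequence, assume that the numbers $\fs_\varphi(K_h\cap U)$ are finite and converge to their lower limit $\ell$. Fix open sets $U'\Subset U''\Subset U$. Apply Lemma \ref{poly} to $K_h\cap\overline{U''}$ with $\eps=1/h$, obtaining $Y_h$ and $g_h$. Then $\limsup_h\fs_\varphi(Y_h)\le\ell$. Applying \eqref{NC} to $f_h\circ g_h$, we get
\begin{equation}\label{NCY}
\hs^d(K\cap V)\le M\liminf_h\hs^d(f_h(Y_h)\cap V)
\end{equation}
for every perturbation $(f_h)$ and every open $V\subseteq U'$. In particular $\hs^d(K\cap U')\le M\ell/c_1$. Since $U'$ is arbitrary, $\hs^d(K\cap U)<\infty$.

\smallskip
{\it Rectifiability.} Let $V\Subset V'\Subset U$ be open. Apply Lemma \ref{poly} to $K\cap\overline{V'}$ with integrand $1$ and $\eps=1/j$, obtaining $Y^j$ and $g^j$. For each $j$ we have $g^j(K_h\cap\overline{V'})\subseteq Y^j$ for $h$ large, by Hausdorff convergence. Take $f_h:=g^{j(h)}$ in \eqref{NC}, with $j(h)\to\infty$ slowly enough. This gives
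$$
\hs^d(K\cap V)\le M\,\hs^d\big((K\cap U)^r\cap\overline{V'}\big).
$$
Letting $V$ and $V'$ shrink to a compact subset of $(K\cap U)^u$, we see that this subset is negligible. Hence $K\cap U$ is rectifiable.

\smallskip
{\it The lower bound.} Up to a subsequence, $\mu_h:=\varphi(x,T_xY_h)\hs^d\res Y_h$ converges weakly star to a measure $\mu$ of mass at most $\ell$. Let $\theta$ be the derivative of $\mu$ with respect to $\hs^d\res(K\cap U')$. It suffices to prove that $\theta(x)\ge\hphi(x,T_xK)$ a.e.\ on $K\cap U'$, since we can then let $U'$ increase to $U$.

Suppose not. Then there is a compact set $F\subseteq K\cap U'$ with $\hs^d(F)>0$, at each point of which \eqref{blow} holds and $\theta(x)<\hphi(x,T_xK)$. We claim that for $x\in F$
\begin{equation}\label{gam}
\lim_{r\to0}\ r^{-d}\limsup_h\gamma(Y_h,C(x,r))=0 .
\end{equation}
Otherwise there are $r_k\to0$ and, for each $k$, arbitrarily large indices $h_k$ with $\gamma(Y_{h_k},C(x,r_k))\ge c\,r_k^d$. Choose $h_k$ so large that $r_k^{-d}\mu_{h_k}(x+r_k\,\cdot)$ converges to $\theta(x)\hs^d\res T_xK$. As $\varphi$ is continuous and positive, the limit does not change if $\varphi$ is frozen at $x$. The sets $(Y_{h_k}-x)/r_k$ then contradict Lemma \ref{collapse}, and the claim is proved.

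Let $\eta>0$ and choose an open set $V$ with $F\subseteq V\subseteq U'$ and $\mu(\overline V\setminus F)<\eta$. Fix $j\ge1$. By \eqref{gam} and Morse's theorem there are finitely many disjoint cubes $C_i\subseteq V$ of diameter less than $1/j$ such that
$$
\mu(\partial C_i)=0,\qquad \mu\Big(F\setminus\bigcup_iC_i\Big)<\eta,\qquad
\limsup_h\gamma(Y_h,C_i)<\eta\,\hs^d(K\cap C_i).
$$
For $h$ large we use in each $C_i$ an almost optimal map for $\gamma(Y_h,C_i)$, and the identity elsewhere. The resulting map $f$ is continuous, $|f-\id|\le1/j$, and
\begin{align*}
\hs^d(f(Y_h)\cap V)&\le\eta\,\hs^d(K\cap U)+\frac1{c_1}\,\mu_h\Big(\overline V\setminus\bigcup_i{\rm int}\,C_i\Big)\\
&\le\eta\,\big(\hs^d(K\cap U)+2/c_1\big).
\end{align*}
Letting $j\to\infty$ slowly with $h$, we obtain a perturbation. Then \eqref{NCY} gives $\hs^d(F)\le M\eta\,(\hs^d(K\cap U)+2/c_1)$, which is false for $\eta$ small.
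\end{proof}

\section{THE CLASSES OF ADMISSIBLE SETS}
\label{cl}

Theorem \ref{classes} follows from the next two lemmas.

\begin{lemma}
If $K_h\in\ks_{m,\lambda}$ and $K_h\to K$, then $K\in\ks_{m,\lambda}$ and the sequence is non-collapsing.
\end{lemma}

\begin{proof}
Fix $r\le1$. Up to a subsequence, the balls covering the thin points of $K_h$ are constant in number and their centres converge. Let $x\in K$ be thin at scale $r$ and let $x_h\in K_h$ converge to $x$. The sets $K_h\cap\Bb(x_h,r)$ eventually lie in any neighbourhood of $K\cap\Bb(x,r)$. So $x_h$ is thin for $h$ large, and $x$ belongs to one of the limit balls. Thus $K\in\ks_{m,\lambda}$.

To prove \eqref{NC}, pass to a subsequence along which $\hs^d(f_h(K_h)\cap U)$ tends to its lower limit $\ell$, which we may assume finite. We may also assume that $\hs^d\res(f_h(K_h)\cap U)$ converges weakly star in $U$ to a measure $\nu$, and that the covering balls converge for every $r=2^{-k}$. Let $Z_k$ be the union of the limit balls of radius $2^{-k}$. There are at most $m2^{k(d-1)}$ of them, so $Z:=\bigcup_j\bigcap_{k\ge j}Z_k$ is $\hs^d$-negligible.

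Let $x\in K\cap U\setminus Z$ and let $x_h\in K_h$ converge to $x$. For infinitely many $r=2^{-k}$, the point $x_h$ is not thin at scale $r$ when $h$ is large. For such $r$, \eqref{wpert} gives
$$
\liminf_h w\big(f_h(K_h)\cap\Bb(x,2r)\big)\ge\lambda r.
$$
By \eqref{wvol}, $\nu(\Bb(x,2r))\ge c\lambda^dr^d$ as soon as this ball lies in $U$. The density theorem \cite[Theorem 2.56]{AFP} yields $c\lambda^d\hs^d(K\cap U)\le\nu(U)\le\ell$.
\end{proof}

\begin{lemma}
If $\beta(K)\le m$, then $K\in\ks_{cm,\lambda}$ with $c,\lambda$ depending only on $n$.
\end{lemma}

\begin{proof}
Define $N_d:=2$ and $N_i:=N_{i+1}+1+n(2N_{i+1}+5)$ for $0\le i<d$. Put $N:=N_0$. Given $r\le1$, let $\delta:=r/(4nN)$. By averaging we find $a\in\R^n$ such that
\begin{equation}\label{sum}
\sum_L\ \sum_{i+{\rm codim}\,L<d}b_i(K\cap L)\le m\,\delta^{1-d},
\end{equation}
where $L$ ranges over $\R^n$ and the intersections of the hyperplanes $\{z_j=a_j+k\delta\}$, $k\in\Z$. A {\it box} is a product of open intervals of length at most $N\delta$, the $j$-th having its endpoints in $a_j+\delta\Z$. A box $W$ is {\it bad} if $H^i_c(K\cap W)\ne0$ for some $i<d$.

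\smallskip
{\it There are at most $cm\delta^{1-d}$ bad boxes.} The boxes fall into at most $c$ families. Each family consists of the components of $\{z:z_j\notin\Gamma_j\text{ for all }j\}$, for some arithmetic progressions $\Gamma_j\subseteq a_j+\delta\Z$. Fix one family. For disjoint sets of indices $I,J$ put
$$
K_{I,J}:=\{z\in K:z_j\in\Gamma_j\text{ for }j\in I,\ z_j\notin\Gamma_j\text{ for }j\in J\},
$$
$$
s(I,J):=\sum_{i<d-|I|}\dim H^i_c(K_{I,J}).
$$
For $j\notin I\cup J$ the sequence
$$
H_c^{i-1}(K_{I\cup\{j\},J})\to H^i_c(K_{I,J\cup\{j\}})\to H^i_c(K_{I,J})
$$
is exact, so $s(I,J\cup\{j\})\le s(I,J)+s(I\cup\{j\},J)$. By iteration, $s(\emptyset,\{1,\dots,n\})\le\sum_Is(I,\emptyset)$. The left-hand side bounds the number of bad boxes in the family, and the right-hand side is bounded by \eqref{sum}.

\smallskip
{\it If $x\in K$ and $\Bb(x,r)$ contains no bad box, then $w(K\cap\Bb(x,r))\ge\delta$.} Otherwise there is a continuous map $f$ from $E:=K\cap\Bb(x,r)$ into a polyhedron $Y$ of dimension less than $d$, with $|f-\id|<\delta$. Triangulate $Y$ by simplices of diameter less than $\delta$.

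For $z\in E$ let $v(z)$ be a vertex at which the barycentric coordinate of $f(z)$ is largest. For $\tilde z$ near $z$, the vertex $v(\tilde z)$ belongs to the smallest simplex containing $f(z)$. So the formula
$$
f^\#\alpha(z_0,\dots,z_i):=\alpha(v(z_0),\dots,v(z_i))
$$
defines a cochain map from the simplicial cochains of $Y$ to the Alexander--Spanier cochains of $E$. If $\sigma^*$ is the cochain dual to a simplex $\sigma$, then $f^\#\sigma^*$ is supported within $2\delta$ of $\sigma$. We write $\partial^*$ for the coboundary and put $\rho:=(N+3)\delta$.

We use descending induction on $i=d-1,\dots,0$. For each $i$-simplex $\sigma\subseteq B(x,\rho+i\delta)$ we construct an $(i-1)$-cochain $\Phi\sigma^*$, supported within $N_i\delta$ of $\sigma$, such that, with $\Phi$ extended linearly,
\begin{equation}\label{homot}
\partial^*\Phi\sigma^*=f^\#\sigma^*-\Phi\partial^*\sigma^* .
\end{equation}
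Here $\partial^*\sigma^*=0$ if $i=d-1$, and $\Phi\sigma^*=0$ if $i=0$. By the previous step, the right-hand side is defined and is a cocycle supported within $(N_{i+1}+1)\delta$ of $\sigma$. Its support therefore lies in a box $W$ which is within $N_i\delta$ of $\sigma$. This box is contained in $B(x,r)$, so $H^i_c(K\cap W)=0$. Hence \eqref{homot} can be solved with compact support in $K\cap W$.

Let $\alpha$ be the sum of the cochains dual to the vertices in $B(x,\rho)$. By \eqref{homot}, $f^\#\alpha=\Phi\partial^*\alpha$. The cochain $\partial^*\alpha$ involves only edges at distance at least $\rho-\delta$ from $x$, so $\Phi\partial^*\alpha$ vanishes at $x$. But $f^\#\alpha(x)=1$, a contradiction.

\smallskip
With $\lambda:=1/(4nN)$, every point thin at scale $r$ thus lies within $r$ of the centre of a bad box. This proves the lemma.
\end{proof}

For the necessity of ellipticity we need to know that fillings are wide.

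\begin{lemma}\label{wide}
If $S$ is a filling of a cube $Q$ of side $s$, then $w(S)\ge s/2$.
\end{lemma}

\begin{proof}
Suppose that $f:S\to Y$ is continuous, $\dim Y<d$ and $|f-\id|<s/2$. Let $\pi$ be the orthogonal projection on the affine plane $P$ of $Q$, and let $o$ be the centre of $Q$. Then $\pi\circ f|_{\partial Q}$ is homotopic to the identity in $P\setminus\{o\}$. Choose a subpolyhedron $Y'\supseteq f(\partial Q)$ of $Y$ which does not meet $\pi^{-1}(o)$.

The cycle $g\,\partial Q$ bounds in $S$, so its image bounds in $Y$. Since $H_d(Y,Y';\T)=0$, the image also bounds in $Y'$. Projecting, we find that $g\,\partial Q$ bounds in $P\setminus\{o\}$, which is false for $g\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Theorem \ref{main} shows that (a) implies (b), and Theorem \ref{classes} that (b) implies (c). It remains to prove the last assertion, which for $\psi=\varphi$ shows that (c) implies (a).

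Let $S$ be a filling of a unit cube $Q$ parallel to $P$. We choose coordinates so that $Q=[0,1]^d\times\{0\}$, and set
\begin{equation}\label{tile}
S_N:=\bigcup_{k\in\{0,\dots,N-1\}^d}\big(S+(k,0)\big).
\end{equation}
Adding the translated chains, we see that $S_N$ contains a filling of $NQ$. With $\Delta:=\diam S$ we have $\diam S_N\le N\Delta$.

Let $x\in S_N$ and $r\le\diam S_N$. If $r\le\Delta$, then $S_N\cap\Bb(x,r)$ contains a flat $d$-cube of side $cr$, because $S$ is a finite union of $d$-simplices. If $r>\Delta$, it contains a translate of $S_j$ with $j=\lfloor r/\Delta\rfloor$. In both cases Lemma \ref{wide} gives $w(S_N\cap\Bb(x,r))\ge\lambda r$, with $\lambda>0$ depending only on $S$. At larger scales a single ball covers $S_N$. So all similar copies of the sets $S_N$ belong to $\ks_{1,\lambda}$.

For $x_0\in\R^n$ and $s>0$, the sets $x_0+\frac sNS_N$ converge to $x_0+sQ$. Hence
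$$
\fs_\psi(x_0+sQ)\le\liminf_N\fs_\varphi\big(x_0+\tfrac sNS_N\big)\le(1+o(1))\,s^d\fs_{\varphi(x_0,\cdot)}(S)
$$
as $s\to0$. Dividing by $s^d$ and taking the infimum over $S$, we get $\psi(x_0,P)\le\hphi(x_0,P)$.
\end{proof}

\section{CONVEXITY AND ELLIPTICITY}
\label{cv}

We begin with an auxiliary envelope. Let $\ps$ be a finite family of orthogonal projections of $\R^n$. A polyhedron $S$ of dimension at most $d$ is a {\it $\ps$-filling} of a convex $d$-polytope $\tau$ if, for every $L\in\ps$, the cycle $L_\#\partial\tau$ bounds modulo $2$ a polyhedral chain supported in $L(S)$.

Given a continuous $\psi:G(n,d)\to[0,\infty[$, let $\chi(P)$ be the infimum of $\fs_\psi(S)/\hs^d(Q)$ over the cubes $Q$ parallel to $P$ and their $\ps$-fillings $S$. Clearly $0\le\chi\le\psi$. We extend $\chi$ homogeneously to simple $d$-vectors.

\begin{lemma}\label{env}
We have $\fs_\chi(Q)\le\fs_\chi(S)$ for every $\ps$-filling $S$ of a cube $Q$. Moreover $\chi(v_1\wedge\dots\wedge v_d)$ is convex in each $v_i$, and $\chi$ is continuous.
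\end{lemma}

\begin{proof}
Every $d$-simplex $\tau$ has $\ps$-fillings $S_\tau$ with $\fs_\psi(S_\tau)\le\fs_\chi(\tau)+\eps$. To see this, cover most of $\tau$ by disjoint homothetic copies of an almost optimal cube, replace them by copies of its $\ps$-filling, and keep the rest of $\tau$.

Now let $S$ be a $\ps$-filling of $Q$. For $L\in\ps$, cut the chain bounded by $L_\#\partial Q$ into small pieces and lift them to $S$. This gives a chain $T_L$ modulo $2$ in $S$ with $L_\#\partial T_L=L_\#\partial Q$. Triangulate $S$ so that all the $T_L$ are simplicial. The union of the $S_\tau$ over the $d$-simplices $\tau$ of $S$ is again a $\ps$-filling of $Q$. Letting $\eps\to0$ gives the first assertion.

For the second we must show that
\begin{equation}\label{sub}
\chi((u+v)\wedge\zeta)\le\chi(u\wedge\zeta)+\chi(v\wedge\zeta)
\end{equation}
for every simple $(d-1)$-vector $\zeta$. We may assume that $\zeta$ is represented by a unit cube $J$, that $u,v$ are independent and orthogonal to $J$, and that $|u+v|=1$. Let $\Gamma_N$ be the zigzag from $0$ to $N(u+v)$ with steps $u,v,u,v,\dots$. Consider $\Gamma_N+NJ$, together with the products of $\partial(NJ)$ with the $N$ triangles between the zigzag and its chord. This set is a $\ps$-filling of the cube $[0,N(u+v)]+NJ$, and the added products have measure $O(N^{d-1})$. The first assertion gives \eqref{sub} as $N\to\infty$. Finally, a finite separately convex function is continuous.
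\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}{\rm(a)}]
Freeze $x$ and let $\varphi^{**}$ be the convex envelope. For $d=1$ or $d=n-1$, any two $d$-vectors have the form $u\wedge\zeta$ and $v\wedge\zeta$. So Lemma \ref{env}, with $\ps=\{\id\}$ and $\psi=\varphi$, shows that $\chi$ is convex. Hence $\hphi\le\chi\le\varphi^{**}$.

Conversely, every linear form $\omega$ on $\Lambda_d\R^n$ is the Jacobian of a linear map $\R^n\to\R^d$. If $|\omega|\le\varphi$, then \eqref{proj} and the area formula give $|\omega|\le\hphi$. Thus $\hphi=\varphi^{**}$. By Theorems \ref{main} and \ref{classes}, convexity implies semicontinuity on $\{\beta\le m\}$.

For the necessity, let $u,v,\zeta,J,\Gamma_N$ be as in the previous proof and put $K_N:=\frac1N\Gamma_N+J$. This is a union of convex sets $R_1,\dots,R_{2N}$, of which only consecutive ones meet. So every affine section of $K_N$ has contractible components. Their number is at most the number of $i$ such that the section meets $R_i$ but not $R_{i-1}\cap R_i$, where $R_0:=\emptyset$.

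For $i\ge2$, the set $R_i$ lies within $O(1/N)$ of the convex set $R_{i-1}\cap R_i$, which has bounded diameter. So their projections on any coordinate subspace differ by a set of measure $O(1/N)$. It follows that $\beta(K_N)$ is bounded in $N$, and the same holds for $x_0+sK_N$. These sets converge to the cube $x_0+s([0,u+v]+J)$. Semicontinuity, followed by $s\to0$, gives \eqref{sub} for $\varphi(x_0,\cdot)$, which is therefore convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}{\rm(b)}, first part]
In $\R^2\times\R^2$ let $\omega:=dx_1\wedge dx_2-dy_1\wedge dy_2$ and $\Sigma:=[0,1]^2$. The form $\omega$ vanishes on every product of two segments. It also vanishes on the squares $\Sigma_k:=\{(y+k,y):y\in\Sigma\}$, for $k\in\{0,1\}^2$.

In the torus $\partial(\Sigma+k)\times\partial\Sigma$, the curve $\partial\Sigma_k$ is homologous to
$$
\partial(\Sigma+k)\times\{0\}+\{k\}\times\partial\Sigma .
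$$
The last curve is homologous to $\{0\}\times\partial\Sigma$ through the cylinder $[0,k]\times\partial\Sigma$. When we add over the four values of $k$, the term $\{0\}\times\partial\Sigma$ cancels modulo $2$. So the square $Q_0:=[0,2]^2\times\{0\}$ has the same boundary as a polyhedral chain $T_0$ modulo $2$ on whose faces $\omega$ vanishes.

Write $T_0+Q_0=\partial B$ modulo $2$. In $\R^4\times\R^{d-2}\subseteq\R^n$ put $J:=[0,2]^{d-2}$, $Q:=Q_0\times J$ and
$$
T:=Q+\partial(B\times J)=T_0\times J+B\times\partial J .
$$
The support $S$ of $T$ is a filling of $Q$. Let $t_i$ be the coordinates of $\R^{d-2}$. The form $\Theta:=\omega\wedge dt_1\wedge\dots\wedge dt_{d-2}$ vanishes on the faces of $T$ and equals $1$ on $Q$. For the Hilbert norm $\varphi(\xi):=(\Theta(\xi)^2+\eps^2|\xi|^2)^{1/2}$ with $\eps$ small, we get
$$
\fs_\varphi(S)=\eps\hs^d(S)<2^d\le\fs_\varphi(Q).\qedhere
$$
\end{proof}

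We turn to the non-convex example, for $2\le d\le n-2$. Let $\zeta:=e_3\wedge\dots\wedge e_d$ and
$$
\xi_0:=e_1\wedge e_2\wedge\zeta,\qquad \xi_*:=e_{d+1}\wedge e_{d+2}\wedge\zeta,\qquad
\xi_\pm:=(e_1\pm e_{d+1})\wedge(e_2\pm e_{d+2})\wedge\zeta,
$$
so that
\begin{equation}\label{rel}
2\xi_0=\xi_++\xi_--2\xi_* .
\end{equation}
Let $\rho(\xi)$ be the distance from $\xi$ to $\R\xi_+\cup\R\xi_-\cup\R\xi_*$, and put $\psi(\xi):=|\xi\cdot\xi_0|+\rho(\xi)$. Let $\ps:=\{L_1,L_2\}$, where $L_j$ is the projection on the span of $e_1,\dots,e_d,e_{d+j}$. Let $\chi$ be the corresponding envelope of $\psi$.

\begin{lemma}\label{ell}
We have $\fs_\chi(Q)\le\fs_\chi(S)$ for every filling $S$ of a cube $Q$.
\end{lemma}

\begin{proof}
Assume that $Q$ is a unit cube with a vertex at $0$. Define $S_N$ as in \eqref{tile}, translating along the edges of $Q$. It carries a chain $T_N$ with $\partial T_N=g\,\partial(NQ)$. Let $L\in\ps$. If $L$ is not injective on $Q$, then $L_\#\partial(NQ)=0$ and there is nothing to fill.

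Otherwise $L_\#(T_N-g\,NQ)$ is a $d$-cycle in the $(d+1)$-dimensional space $L(\R^n)$. It bounds a chain $B$ supported in its convex hull, hence within a distance $R$ of $L(NQ)$, with $R$ independent of $N$. Let $H\subseteq L(\R^n)$ be a right prism of height $2R$ over $L(NQ)$. Orient it so that $\partial H=L_\#(NQ)+H'+H''$, where $H'$ is the top and $H''$ the lateral surface. Then
$$
\partial(B+gH)=L_\#T_N+gH'+gH''.
$$
Let $W$ be the support of $B+gH$, regarded as a chain modulo $2$. Its boundary lies in $L(S_N)\cup H'\cup H''$, and $W$ coincides with $H$ near $H'$. So, modulo $2$, the cycle $\partial(W+H)$ is the sum of $L_\#(NQ)$ and a chain supported in $L(S_N)\cup H''$.

Thus $S_N$ becomes a $\ps$-filling of $NQ$ once we add at most two lateral surfaces, of measure $O(N^{d-1})$. Lemma \ref{env} gives $N^d\fs_\chi(Q)\le N^d\fs_\chi(S)+O(N^{d-1})$, and we let $N\to\infty$.
\end{proof}

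\begin{lemma}\label{rigid}
We have $\chi(\xi_0)>1$.
\end{lemma}

\begin{proof}
Let $S$ be a $\ps$-filling of a unit cube $Q\subseteq\R^d\times\{0\}$, and let $N(x)$ be the number of points of $S$ over $x\in\R^d$. The constants $c$ will depend only on $n$.

For $j=1,2$ there is a chain $T_j$ modulo $2$ in $L_j(S)$ such that $T_j+Q$ is the boundary of a compact polyhedral region $W_j\subseteq\R^d\times\R$. In particular $N\ge1$ a.e.\ in $Q$. By the area formula,
$$
\fs_\psi(S)=1+\eta,\qquad\text{where}\quad \eta:=\int_{\R^d}|N-1_Q|\,dx+\fs_\rho(S).
$$
We must bound $\eta$ from below. Define
$$
u_j(x):=\int_\R{\rm sign}(t)\,1_{W_j}(x,t)\,dt .
$$
For a.e.\ $x$ with $N(x)=0$ we have $u_j(x)=0$. For a.e.\ $x\in Q$ with $N(x)=1$, the set $S$ is near $x$ the graph of an affine map $y$. There the fibre of $W_j$ is the interval between $0$ and $y_j$, so $u_j=y_j$.

Apply the divergence theorem to horizontal fields in $W_j\cap\{t>0\}$ and in $W_j\cap\{t<0\}$. It shows that $u_j\in BV(\R^d)$, and that for Borel sets $A$
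$$
|Du_j|(A)\le\int_{S\cap\pi^{-1}(A)}|(\Lambda_dL_j)\xi|\,d\hs^d,
$$
where $\xi$ is a unit tangent $d$-vector. On the three lines defining $\rho$ we have $|(\Lambda_dL_j)\xi|=\sqrt2\,|\xi\cdot\xi_0|$. Hence in general $|(\Lambda_dL_j)\xi|\le\sqrt2\,|\xi\cdot\xi_0|+3\rho(\xi)$. It follows that
$$
|Du_j|\le\sqrt2\,\leb^d+\sigma,\qquad \sigma:=3|N-1_Q|\leb^d+3\pi_\#(\rho\,\hs^d\res S).
$$
The measure $\sigma$ has compact support and mass $3\eta$.

Let $Z$ be the set where the maximal function of $\sigma$ is at most $1$. Its complement is bounded and has measure at most $c\eta$. By the Lipschitz approximation of $BV$ functions \cite[Theorem 5.34]{AFP}, $(u_1,u_2)$ agrees a.e.\ on $Z$ with a $c$-Lipschitz map $v:\R^d\to\R^2$. This map has compact support. So $J:=\partial_1v_1\partial_2v_2-\partial_2v_1\partial_1v_2$ satisfies $|J|\le c$ and $\int J\,dx=0$.

We have $J=0$ a.e.\ on $Z\cap\{N=0\}$. At a.e.\ point of $G:=Z\cap Q\cap\{N=1\}$ we have $J=\xi\cdot\xi_*$, where now $\xi:=\bigwedge_{i=1}^d(e_i+\partial_iy)$, so that $\xi\cdot\xi_0=1$. We claim that $|J-1|\le c\rho(\xi)$ there. This is clear if $\rho(\xi)\ge1$. If $\rho(\xi)<1$, the nearest of the three lines is $\R\xi_+$ or $\R\xi_-$. Both are orthogonal to $\xi_*-\xi_0$, so $|J-1|\le\sqrt2\,\rho(\xi)$.

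Finally $\int_G\rho(\xi)\,dx\le\fs_\rho(S)\le\eta$, and the set $(\R^d\setminus Z)\cup\{N\ne1_Q\}$ has measure at most $c\eta$. Therefore
$$
0=\int J\,dx\ge\leb^d(G)-c\eta\ge1-c\eta ,
$$
and so $\eta\ge1/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}{\rm(b)}, second part]
By Lemmas \ref{env} and \ref{ell}, the function $\varphi(\xi):=\chi(\xi)+\eps|\xi|$ is an elliptic integrand for every $\eps>0$. Since $\chi\le\psi$, we have $\varphi(\xi_\pm)\le1+2\eps$ and $\varphi(\xi_*)\le\eps$. If $\varphi$ were convex, \eqref{rel} would give $\chi(\xi_0)\le1+3\eps$. For $\eps$ small this contradicts Lemma \ref{rigid}.
\end{proof}

\section{AN APPLICATION TO BRITTLE FRACTURE}

The time-discrete crack problem of \cite{Gi} can now be solved in every dimension. Let $d=n-1$, let $\Omega\Subset\Omega'$ be bounded open sets, and let $g\in H^1(\Omega';\R^n)$. Let $A$ be a bounded, measurable and uniformly positive definite elasticity tensor, and write $Eu$ for the symmetrized gradient.

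\begin{corollary}
Assume that $\varphi(x,\cdot)$ is convex for $x\in\overline\Omega$. Let $K_0\in\ks_{m,\lambda}$ be a subset of $\overline\Omega$ with $\hs^{n-1}(K_0)<\infty$. Then
$$
\int_{\Omega'\setminus K}A\,Eu:Eu\,dx+\fs_\varphi(K)
$$
attains its minimum among the sets $K\in\ks_{m,\lambda}$ with $K_0\subseteq K\subseteq\overline\Omega$ and the displacements $u\in H^1_{\rm loc}(\Omega'\setminus K;\R^n)$ with $u=g$ on $\Omega'\setminus\overline\Omega$. The optimal crack is rectifiable.
\end{corollary}

\begin{proof}
The pair $(K_0,g)$ has finite energy. Along a minimizing sequence $(K_h,u_h)$ we may assume $K_h\to K$. By Theorems \ref{main}, \ref{classes} and \ref{conv}, $K$ is admissible and rectifiable, and $\fs_\varphi(K)\le\liminf_h\fs_\varphi(K_h)$.

Exhaust each component of $\Omega'\setminus K$ by relatively compact connected Lipschitz domains. Each of these is disjoint from $K_h$ for $h$ large. By Korn's inequality, a subsequence of $(u_h)$ converges weakly in $H^1$ on all of them, after subtracting rigid motions which depend on the component. No subtraction is needed on the components meeting $\Omega'\setminus\overline\Omega$. The limit $u$ is therefore admissible, and the bulk energy is weakly lower semicontinuous.
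\end{proof}

\end{document}
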